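\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{introtheorem}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Length}{Length}
\DeclareMathOperator{\Genus}{Genus}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{Target-local Gromov compactness via harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fish's target-local compactness theorem for pseudo-holomorphic curves of bounded area and genus with arbitrarily many free boundary components. Each curve is cut along a level set of a harmonic function on its domain. This one cut gives both a bound on the topology and boundary collars of definite conformal modulus. No curvature estimates are used.
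\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gromov's compactness theorem \cite{Gr} concerns pseudo-holomorphic curves of bounded area whose domains have a fixed topological type. The topological hypothesis is lost when one keeps only the part of each curve lying over a given region of the target, as one must if the almost complex structure degenerates elsewhere. Restriction does not increase area or genus, but it can create any number of components and boundary circles. Fish \cite{Fi} proved that compactness survives nevertheless, once the curves are trimmed a little further.

His proof treats the curves as submanifolds. Using the estimates of the companion paper \cite{Fi2}, it perturbs away critical points, bounds the total curvature, confines curvature blow-up to finitely many points, and assembles a limit out of local graphs. Later work such as \cite{FH1,FH2} builds on the theorem as proved there, and we know of no other proof. The purpose of this article is to replace all of these steps by a single Dirichlet problem on the domain.

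\subsection{Statement of main result}

We prove the main theorem of \cite{Fi} in full; it is Theorem \ref{thm:main} below. The following version needs less terminology, and we prove it as well.

\begin{introtheorem}[Fish]
Let $M$ be a compact manifold with boundary, and let $(J_k,g_k)\to(J,g)$ be almost Hermitian structures converging in $C^\infty(M)$. Let $(u_k,S_k,j_k,J_k)$ be compact, possibly disconnected $J_k$-curves without constant components, such that
\begin{enumerate}
\item $u_k(\partial S_k)\subset\partial M$,
\item $\Area_{u_k^*g_k}(S_k)\le C_A$,
\item $\Genus(S_k)\le C_G$.
\end{enumerate}
Then there are a subsequence, a number $\epsilon>0$, and an open dense set $\mathcal I\subset[0,\epsilon)$ such that, for every $\delta\in\mathcal I$, the restrictions of the $u_k$ to the sets $\{\dist_g(u_k(\cdot),\partial M)\ge\delta\}$ converge in a Gromov sense.
\end{introtheorem}

\textbf{Example.} In the closed unit ball of $\mathbb C^2$, let the $k$-th curve consist of $k$ disjoint disks $\{z_2=c\}$ with $|c|^2=1-1/k$. It has area $\pi$ and genus zero, but it has $k$ components. Thus some trimming is unavoidable.

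\subsection{Proof outline}

We share the starting point of \cite{Fi}, which is the form of Gromov's theorem for curves with free boundary due to Ivashkovich and Shevchishin \cite{IS}. It assumes that the domains have a fixed topological type, and that their boundary circles have collars whose conformal moduli are bounded below. The whole problem is to trim the given curves so that these two assumptions hold.

Pull back to the curve a function on the target that increases towards the boundary. Call the result $\varphi$, and scale it so that we are allowed to cut anywhere in $\{0<\varphi<4\}$. The level sets of $\varphi$ are not useful cuts, since nothing obviously bounds the number of its critical points. Instead, let $E$ consist of those components of $\{\varphi\le1\}$ that reach down to $\{\varphi\le 0\}$, and let $F$ consist of those components of $\{2\le\varphi\le4\}$ that cross level $3$. Each of these has a definite area, so their number is bounded.

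Now let $w$ equal $0$ on $E$ and $1$ on $F$, and be harmonic elsewhere. By the maximum principle, its sublevel and superlevel sets have no more components than $E$ and $F$. Together with the genus bound, this bounds the Euler characteristic of the region between two levels, and hence the number of critical points of $w$. So $w$ has an interval $[a,b]$ of regular values of definite length. The set $w^{-1}[a,b]$ is a union of flat cylinders of height $b-a$. Their circumferences are bounded, because the Dirichlet energy of $w$ is controlled by the area of the curve. Cutting at $w=b$ therefore achieves both assumptions.

After applying \cite{IS}, we cut once more, at a regular level of the limit, to get smooth convergence up to an immersed boundary. Finally we translate the convergence into the language of hyperbolic metrics used in \cite{Fi}.

\subsection{Acknowledgements}

The theorem and its definitions are Fish's. So is the plan of reducing it to \cite{IS} by trimming \cite[\S1.2]{Fi}, and so is the idea of counting pieces of a curve by playing monotonicity against the genus bound, which he applies to short geodesic loops \cite[\S4.4]{Fi}. Fish and Hofer \cite{FH2} deduce bounds on the number of boundary circles of trimmed curves from compactness; here the implication runs the other way. Harmonic measure, the count of its critical points, and the relation between Dirichlet energy and modulus are classical tools of function theory; see for instance \cite{Ah}. The convergence of Poincar\'e metrics in Lemma \ref{lem:metrics} is also well known \cite{Be,Wo}, and we include a proof only to have it in the form we need. What we believe to be new is the trimming in Propositions \ref{prop:collars} and \ref{prop:trim}. No result of \cite{Fi,Fi2} is used.

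\section{Preliminaries}

We recall the terminology of \cite[\S2]{Fi}. An \emph{almost Hermitian structure} $(J,g)$ consists of an almost complex structure and a $J$-invariant Riemannian metric. Convergence of such structures means $C^\infty$ convergence on compact sets. A \emph{$J$-curve} $\mathbf u=(u,S,j,J)$ is a smooth map $u$, defined on a surface $S$ with complex structure $j$, such that $J\circ du=du\circ j$. The surface may be disconnected or non-compact, and may have boundary. A \emph{compact region} is a compact submanifold of codimension zero with smooth boundary.

A curve is \emph{generally immersed} if its critical points do not accumulate. We use only the consequence that it has no constant components. By unique continuation, the latter property passes to restrictions to open sets and to compact regions.

The \emph{genus} of a compact surface is found by capping its boundary circles with disks and adding the genera of the components. It does not increase on passing to a compact region. The genus of a non-compact surface is the supremum over its compact regions. A \emph{collar} of a compact surface is a neighborhood of its boundary made of disjoint annuli, one for each boundary circle. An annulus conformal to $[0,L]\times\R/\ell\Z$ has \emph{modulus} $L/\ell$.

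\begin{definition}[robustly $\K$-proper]\label{def:proper}
Let $\K\subset\Int(M)$ be compact. Maps $u_k:S_k\to M$ are \emph{robustly $\K$-proper} if $\K$ lies in the interior of a compact set $\widetilde\K\subset\Int(M)$ such that $u_k^{-1}(\widehat\K)\setminus\partial S_k$ is compact for all $k$ and all compact $\widehat\K\subset\widetilde\K$.
\end{definition}

A \emph{nodal} curve $(\mathbf u,D)$ is a $J$-curve with a finite set $D$ of interior points, grouped in pairs, such that $u$ takes the same value at the two points of each pair. Identifying each pair to a \emph{node} gives a space $S/D$. Alternatively, replace each point of $D$ by its circle of tangent directions, and glue paired circles by orientation-reversing isometries. A choice $r$ of these isometries is a \emph{decoration}. The result is a surface $S^{D,r}$ containing one \emph{special circle} for each node, and $u$ lifts continuously to it.

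Let $S$ be compact. A finite set $\mu$ of interior points, disjoint from $D$, \emph{stabilizes} the curve if each component $S'$ of $S$ satisfies $2\Genus(S')+\#(S'\cap(\mu\cup D))\ge3$. In that case $S\setminus(\mu\cup D)$ has a unique complete conformal metric of curvature $-1$ with finite area and geodesic boundary. This is the \emph{Poincar\'e metric} $h^{j,\mu\cup D}$. It is the restriction of the Poincar\'e metric of the double.

\begin{definition}[Gromov convergence]\label{def:gromov}
Let $J_k\to J$. Compact $J_k$-curves $\mathbf u_k$ \emph{converge in a Gromov sense} to a compact nodal $J$-curve $(\mathbf u,D)$ if there are a decoration $r$, a stabilizing set $\mu\subset S$ and, for large $k$, stabilizing sets $\mu_k\subset S_k$ and diffeomorphisms $\phi_k:S^{D,r}\to S_k$ such that:
\begin{enumerate}
\item[(G1)] each component $S'$ of $S$ on which $u$ is constant satisfies $2\Genus(S')+\#(S'\cap D)\ge3$;
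\item[(G2)] $\phi_k(\mu)=\mu_k$, and $\phi_k$ maps the special circles to $h^{j_k,\mu_k}$-geodesics;
\item[(G3)] $\phi_k^*h^{j_k,\mu_k}\to h^{j,\mu\cup D}$ in $C^\infty_{loc}$ away from $\mu$ and the special circles;
\item[(G4)] $u_k\circ\phi_k\to u$ uniformly, and in $C^\infty_{loc}$ away from the special circles.
\end{enumerate}
We say that the convergence is \emph{regular at the boundary} if, in addition, the $h^{j_k,\mu_k}$-lengths of the boundary circles are bounded away from $0$ and $\infty$, and $u$ is an immersion near $\partial S$. In particular $u$ is then non-constant on each component with boundary.
\end{definition}

\begin{definition}[robust $\K$-convergence]
Robustly $\K$-proper $J_k$-curves \emph{robustly $\K$-converge in a Gromov sense} if there are a compact set $\K'\subset\Int(M)$ with $\K\subset\Int(\K')$, and compact regions $\tilde S_k\subset S_k$ containing $u_k^{-1}(\K')$, such that the restrictions of the $u_k$ to the $\tilde S_k$ converge in a Gromov sense, regularly at the boundary.
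\end{definition}

In \cite{IS}, convergence is expressed through complex structures rather than metrics. We give that notion a separate name.

\begin{definition}[conformal convergence]\label{def:conformal}
Let $J_k\to J$. The $J_k$-curves $\mathbf u_k$ \emph{converge conformally} to a nodal $J$-curve $(\mathbf u,D)$ if there are a surface $\Sigma$, a finite disjoint union $\Gamma$ of circles in its interior, diffeomorphisms $\sigma_k:\Sigma\to S_k$ for large $k$, and a continuous map $\sigma:\Sigma\to S/D$ such that:
\begin{enumerate}
\item[(C1)] $\sigma$ collapses the circles of $\Gamma$ to the nodes, one circle to each node, and restricts to a diffeomorphism $\Sigma\setminus\Gamma\to S\setminus D$;
\item[(C2)] $u_k\circ\sigma_k\to u\circ\sigma$ in $C^0_{loc}(\Sigma)$;
\item[(C3)] $u_k\circ\sigma_k\to u\circ\sigma$ and $\sigma_k^*j_k\to\sigma^*j$ in $C^\infty_{loc}(\Sigma\setminus\Gamma)$;
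\item[(C4)] the inequality in (G1) holds for each closed component of $S$ on which $u$ is constant.
\end{enumerate}
\end{definition}

We need two standard facts about $J$-curves. In both, $U$ is a manifold without boundary, carrying almost Hermitian structures $(J_k,g_k)\to(J,g)$.

\begin{theorem}[compactness for fixed topology {\cite[Theorem 1]{IS}}]\label{thm:IS}
Let $\mathbf u_k$ be compact $J_k$-curves without constant components, with uniformly bounded area, and with images in a fixed compact subset of $U$. Suppose there are diffeomorphisms $\kappa_k:\Sigma\to S_k$ from a fixed surface such that $\kappa_k^*j_k$ is independent of $k$ on a fixed collar of $\Sigma$. Then, along a subsequence, the restrictions of the $u_k$ to $S_k\setminus\partial S_k$ converge conformally. The maps $\sigma_k$ can be taken to be restrictions of diffeomorphisms $\Sigma\to S_k$ that agree with $\kappa_k$ on a smaller collar, independent of $k$.
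\end{theorem}

The detailed statement is Theorem 1.1 of the arXiv version of \cite{IS}, which we apply to each component of $\Sigma$. There the maps converge in $W^{1,p}_{loc}$ away from $\Gamma$, for all $p<\infty$. Since our $J_k$ converge smoothly, elliptic regularity \cite[Theorem B.4.2]{MS} gives (C3).

\begin{lemma}[monotonicity]\label{lem:mono}
Let $Q\subset O\subset U$, with $Q$ compact and $O$ open. There is $\hbar>0$ such that, for all large $k$, every compact connected non-constant $J_k$-curve that meets $Q$, and whose boundary is mapped outside $O$, has area at least $\hbar$.
\end{lemma}

\begin{proof}
We recall the usual argument \cite{Gr,Hu} to show that $\hbar$ does not depend on $k$. Cover $Q$ by finitely many small charts in $O$, on each of which a constant symplectic form $\omega_0$ tames the $J_k$ uniformly for large $k$. For some $r_0>0$, each $q\in Q$ is the center of a Euclidean ball of radius $r_0$ in one of these charts. Take $q$ on the curve. Let $a(r)>0$ and $\ell(r)$ be the Euclidean area and boundary length of the part of the curve in the concentric ball of radius $r$. The integral of a primitive of $\omega_0$ over a loop is at most a constant times the square of its length. So Stokes' theorem and the coarea formula give $a(r)\le C\ell(r)^2\le Ca'(r)^2$ for almost every $r<r_0$, with $C$ independent of $k$. Hence $a(r_0)\ge r_0^2/4C$.
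\end{proof}

\section{Target-Local Compactness}

In this section we prove Theorem A and the following result, which is \cite[Theorem 3.1]{Fi}.

\begin{theorem}\label{thm:main}
Let $(J_k,g_k)\to(J,g)$ be almost Hermitian structures on a manifold $M$, and let $\K\subset\Int(M)$ be a compact region. Let $\mathbf u_k$ be generally immersed, robustly $\K$-proper $J_k$-curves such that
\begin{enumerate}
\item $\Area_{u_k^*g_k}(S_k)\le C_A<\infty$,
\item $\Genus(S_k)\le C_G<\infty$.
\end{enumerate}
Then some subsequence robustly $\K$-converges in a Gromov sense.
\end{theorem}

We trim the curves in Section \ref{sec:trim}, pass to the limit in Section \ref{sec:sublevel}, and deduce both theorems in Section \ref{sec:deduce}. The first two steps take place in the following setting.
\begin{itemize}
\item[(H)] $U$ is a manifold without boundary, $(J_k,g_k)\to(J,g)$ on $U$, and $f:U\to[0,\infty)$ is smooth and proper. The $u_k:S_k\to U$ are proper $J_k$-curves without boundary and without constant components, of area at most $C_A$ and genus at most $C_G$.
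\end{itemize}
We write $S_k^t$ for the compact set $\{f\circ u_k\le t\}$.

\subsection{Trimming the curves}\label{sec:trim}

The key step is a statement about Riemann surfaces alone. It is proved in Section \ref{sec:collars}.

\begin{proposition}[harmonic collars]\label{prop:collars}
Let $S$ be a compact Riemann surface of genus at most $G$. Let $E,F\subset S$ be disjoint compact regions with at most $N$ components in total, such that $E$ meets every component of $S$ and $F$ is a neighborhood of $\partial S$. Let $\Lambda>0$, and suppose that some Lipschitz function $\psi$ satisfies
\[
\psi|_E=0,\qquad \psi|_F=1,\qquad \int_S|d\psi|^2\le\Lambda .
\]
Put $m=2G+2N$. Then there is a compact region $T\subset S\setminus F$ with a collar $A$ such that
\begin{enumerate}
\item $E\subset T\setminus A$,
\item $T$ has at most $N$ components, and $-\chi(T)\le m$,
\item each component of $A$ has modulus at least $\Lambda^{-1}(m+2)^{-2}$.
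\end{enumerate}
\end{proposition}

\begin{proposition}[trimming]\label{prop:trim}
Assume \textup{(H)} and fix $\tau>0$. There are constants $C,c>0$ and, for all large $k$, compact regions $T_k\subset S_k^{\tau+5}$ with collars $A_k$ such that
\begin{enumerate}
\item $S_k^\tau\subset T_k\setminus A_k$,
\item $T_k$ has at most $C$ components, and $-\chi(T_k)\le C$,
\item each component of $A_k$ has modulus at least $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Sard's theorem there is $s\in(\tau,\tau+1)$ such that $s+1$, $s+2$ and $s+4$ are regular values of every $f\circ u_k$. Fix a large $k$ and put $\varphi=f\circ u_k-s$. Define compact regions in $S_k$ as follows:
\begin{itemize}
\item $S$ is the union of the components of $\{\varphi\le4\}$ that meet $\{\varphi\le0\}$;
\item $E$ is the union of the components of $\{\varphi\le1\}$ that meet $\{\varphi\le0\}$;
\item $F$ is the union of the components of $S\cap\{\varphi\ge2\}$ that meet $\{\varphi\ge3\}$.
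\end{itemize}
Then $E$ and $F$ are disjoint subsets of $S$. The region $E$ contains $S_k^\tau$ and meets every component of $S$, and $F$ is a neighborhood of $\partial S$.

No component of $F$ is a whole component of $S$. So each component of $F$ contains a point where $\varphi=2$, and therefore a point where $\varphi=3$. Thus the image of every component of $E\cup F$ meets the compact set $Q=\{f\le s\}\cup\{f=s+3\}$. Its boundary is mapped into the closed set $f^{-1}\{s+1,s+2,s+4\}$, which is disjoint from $Q$. By Lemma \ref{lem:mono}, $E\cup F$ has at most $N=\lfloor C_A/\hbar\rfloor$ components, with $\hbar$ independent of $k$.

The function $\psi=\max\{0,\min\{1,\varphi-1\}\}$ equals $0$ on $E$ and $1$ on $F$. In a holomorphic coordinate $x+iy$, the vectors $\partial_xu_k$ and $\partial_yu_k$ are $g_k$-orthogonal and of equal length. Hence $\varphi_x^2+\varphi_y^2\le|df|^2_{g_k}|\partial_xu_k|^2_{g_k}$, and
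\[
\int_S|d\psi|^2\le C_A\sup_{\{f\le s+4\}}|df|_{g_k}^2\le\Lambda
\]
for a constant $\Lambda>0$ independent of $k$. Now apply Proposition \ref{prop:collars}.
\end{proof}

\subsection{Compactness over sublevel sets}\label{sec:sublevel}

The next proposition compares the two notions of convergence. It is proved in Section \ref{sec:compare}.

\begin{proposition}\label{prop:compare}
Suppose that compact $J_k$-curves converge conformally to a compact nodal curve that is immersed near its boundary. Then they converge to it in a Gromov sense, regularly at the boundary.
\end{proposition}

\begin{theorem}\label{thm:sublevel}
Assume \textup{(H)}. There are a subsequence and an open dense set $\mathcal T\subset(0,\infty)$ with the following property. For each $t\in\mathcal T$, the sets $S_k^t$ are compact regions for large $k$, and the restrictions of the $u_k$ to them converge in a Gromov sense, regularly at the boundary.
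\end{theorem}

\begin{proof}
It suffices to find, for a given $\tau>0$, a subsequence and an open dense set $\mathcal T_\tau\subset(0,\tau)$ with this property. We can then do so for $\tau=1,2,\dots$ in turn, take a diagonal subsequence, and put $\mathcal T=\bigcup_\tau\mathcal T_\tau$.

Take $T_k$ and $A_k$ from Proposition \ref{prop:trim}. By (2), we may pass to a subsequence in which all $T_k$ are diffeomorphic to one oriented surface $\Sigma$. By (3), each boundary circle of $T_k$ has a neighborhood in $A_k$ conformal to the fixed cylinder $[0,c/2]\times\R/\Z$. By uniqueness of collars, there are diffeomorphisms $\kappa_k:\Sigma\to T_k$ that agree with these conformal parameterizations on a fixed collar of $\Sigma$. The images $u_k(T_k)$ lie in the compact set $\{f\le\tau+5\}$. So Theorem \ref{thm:IS} applies. It gives a further subsequence, a limit $(\mathbf u,D)$, circles $\Gamma$, maps $\sigma_k$ and $\sigma$, and a collar $A'$ of $\Sigma$ with $\sigma_k(A')\subset A_k$ for all $k$.

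Put $\varphi_k=f\circ u_k\circ\sigma_k$ and $\varphi=f\circ u\circ\sigma$. By (1), $\varphi_k>\tau$ on $A'$, and so $\varphi\ge\tau$ on $A'\setminus\partial\Sigma$. Hence for $t<\tau$ the sets $\{\varphi_k\le t\}$ and $\{\varphi\le t\}$ lie in one compact subset of $\Sigma\setminus\partial\Sigma$, on which $\varphi_k\to\varphi$ uniformly. Also by (1), $S_k^t=\sigma_k(\{\varphi_k\le t\})$.

Let $\mathcal T_\tau$ be the set of regular values of $f\circ u$ in $(0,\tau)$ that do not lie in the finite set $f(u(D))$. It is dense by Sard's theorem. It is open because $\{f\circ u\le t\}$ is compact for $t<\tau$.

Fix $t\in\mathcal T_\tau$. Then $P=\{\varphi\le t\}$ is a compact region whose boundary misses $\Gamma$, and $\varphi_k\to\varphi$ smoothly near $\partial P$. For large $k$, the implicit function theorem shows that $\{\varphi_k=t\}$ is a graph over $\partial P$ which tends to $\partial P$ in $C^\infty$. So there are diffeomorphisms $\theta_k:P\to\{\varphi_k\le t\}$ that converge to the inclusion in $C^\infty$ and equal it near $\Gamma\cap P$.

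The maps $\sigma_k\circ\theta_k:P\to S_k^t$ show that the restrictions of the $u_k$ to $S_k^t$ converge conformally to the restriction of $u$ to $\{f\circ u\le t\}$. Here (C4) is inherited, since a closed component of the restricted limit is a closed component of the full limit and keeps all its nodal points. Along the boundary we have $d(f\circ u)\ne0$. Thus the complex linear map $du$ is non-zero there, and hence injective. Proposition \ref{prop:compare} completes the proof.
\end{proof}

\subsection{Proofs of the main results}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=\Int(\widetilde\K)$, with $\widetilde\K$ as in Definition \ref{def:proper}. No point $\zeta\in\partial S_k$ is mapped into $U$. Otherwise, for a compact neighborhood $\widehat\K\subset U$ of $u_k(\zeta)$, the point $\zeta$ would be a limit point of the compact set $u_k^{-1}(\widehat\K)\setminus\partial S_k$ without belonging to it. So $u_k^{-1}(U)$ has no boundary, and $u_k$ maps it properly to $U$.

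These restrictions satisfy (H) for any smooth proper function $f:U\to[0,\infty)$. Apply Theorem \ref{thm:sublevel} and choose $t\in\mathcal T$ with $t>\max_\K f$. After discarding finitely many $k$, the sets $\K'=\{f\le t\}$ and $\tilde S_k=S_k^t$ have all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $U=\Int(M)$ and $d=\dist_g(\cdot,\partial M)$. Choose $\epsilon>0$ so that $d$ is smooth on $\{d<3\epsilon\}$. Let $f=\beta\circ d$, where $\beta$ is smooth and non-increasing, $\beta(s)=1/s$ for $0<s\le\epsilon$, and $\beta(s)=0$ for $s\ge2\epsilon$. The restrictions of the $u_k$ to $u_k^{-1}(U)$ satisfy (H). For $0<\delta<\epsilon$ we have $\{f\le1/\delta\}=\{d\ge\delta\}$. Apply Theorem \ref{thm:sublevel} and put $\mathcal I=\{\delta\in(0,\epsilon):1/\delta\in\mathcal T\}$.
\end{proof}

\section{Proofs}

It remains to prove the two propositions stated without proof above.

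\subsection{Proof of Proposition \ref{prop:collars}}\label{sec:collars}

The closure $W$ of $S\setminus(E\cup F)$ is a compact region disjoint from $\partial S$. Each of its components has non-empty boundary, because $E$ meets every component of $S$. Solving the Dirichlet problem on $W$ gives a continuous function $w:S\to[0,1]$ that equals $0$ on $E$, equals $1$ on $F$, and is harmonic elsewhere. By Dirichlet's principle,
\begin{equation}\label{eq:energy}
\int_W|dw|^2\le\int_W|d\psi|^2\le\Lambda .
\end{equation}

\emph{Step 1: the topology between levels.} Let $0<a<b<1$ be regular values of $w$, and put
\[
A=w^{-1}[a,b],\qquad T=w^{-1}[0,b].
\]
These are compact regions disjoint from $F$, and hence from $\partial S$.

We claim that every component $V$ of $\{w<a\}$ contains a component of $E$. If not, $V$ misses $E\cup F$, so $w$ is harmonic on $V$. Since $w=a$ on the frontier of $V$, it attains its minimum in $V$ and is therefore constant there. The frontier is then empty, so $V$ is a component of $S$ that misses $E$, contrary to hypothesis. The same argument shows that every component of $\{w<b\}$ contains a component of $E$, and that every component of $\{w>b\}$ contains a component of $F$. Consequently each of $T$, $S\setminus T$ and $S\setminus A$ has at most $N$ components.

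Cap the boundary circles of $S$ with disks to get a closed surface $\widehat S$, so that $\chi(\widehat S)\ge-2G$. Let $R$ be either $A$ or $T$. The closure $R'$ of $\widehat S\setminus R$ is a compact surface with at most $N$ components, so $\chi(R')\le2N$. Since $R$ and $R'$ meet along circles,
\begin{equation}\label{eq:euler}
-\chi(R)=\chi(R')-\chi(\widehat S)\le2N+2G=m .
\end{equation}
Thus (1) and (2) hold for any choice of regular values $a<b$.

\emph{Step 2: counting critical points.} The function $w$ is not constant on any non-empty open subset of $\{0<w<1\}$. Otherwise it would take that constant value on a component of $W$, whereas its boundary values are $0$ and $1$. So near a critical point in $\{0<w<1\}$ we can write $w=\mathrm{const}+\re z^n$ in a holomorphic coordinate, with $n\ge2$. The gradient of $w$ has index $1-n\le-1$ there.

The gradient is transverse to the circles of $\partial A$, so by the Poincar\'e--Hopf theorem its indices in $A$ add up to $\chi(A)$. By \eqref{eq:euler}, $A$ contains at most $m$ critical points. Letting $a\to0$ and $b\to1$ through regular values, we see that $w$ has at most $m$ critical values in $(0,1)$.

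\emph{Step 3: the collar.} The critical values divide $(0,1)$ into at most $m+1$ open intervals. We may therefore choose $[a,b]\subset(0,1)$ free of critical values, with $b-a=1/(m+2)$. Then $A$ is a disjoint union of annuli, each joining a circle of $\{w=a\}$ to a circle of $\partial T=\{w=b\}$. So it is a collar of $T$.

On one of these annuli, let $\ell>0$ be the period of the harmonic conjugate $w^*$. The map $w+iw^*$ identifies the annulus conformally with $[a,b]\times\R/\ell\Z$. The energy of $w$ on it is $(b-a)\ell$, which is at most $\Lambda$ by \eqref{eq:energy}. Its modulus is therefore
\[
\frac{b-a}{\ell}\ge\frac{(b-a)^2}{\Lambda}=\frac1{\Lambda(m+2)^2}.
\]
This proves (3). \qed

\subsection{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

Use $\sigma_k$ to identify $S_k$ with $\Sigma$, and $\sigma$ to identify $S\setminus D$ with $\Sigma\setminus\Gamma$. We must show that the Poincar\'e metrics converge, and then move the circles of $\Gamma$ onto geodesics.

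We first note a consequence of the Schauder estimates. If $j_k\to j$ in $C^\infty$ on a closed disk or annulus, then the $j_k$-harmonic functions with fixed smooth boundary values converge in $C^\infty$, and so do their conjugate differentials. On a disk with $j$-holomorphic coordinate $z$, the boundary values $\re z$ thus give $j_k$-holomorphic coordinates $z_k\to z$. On an annulus, the boundary values $0$ and $1$ give $j_k$-conformal maps $c_k$ onto cylinders $[0,L_k]\times\R/\Z$, converging to such a map $c$ for $j$.

Apply the second statement to a thin collar of $\Sigma$, with the value $0$ on $\partial\Sigma$. On a fixed neighborhood of $\partial\Sigma$, the maps $c_k^{-1}\circ c$ pull $j_k$ back to $j$, preserve $\partial\Sigma$, and converge to the identity. Cutting them off gives diffeomorphisms of $\Sigma$ that converge to the identity in $C^\infty$. After composing the $\sigma_k$ with these, we may assume that $j_k=j$ on a fixed collar.

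Let $\mu=\mu_k$ consist of three interior points in each component of $\Sigma\setminus\Gamma$. This set stabilizes all the curves. Put $X=\Sigma\setminus(\Gamma\cup\mu)$. Let $h_k$ be the Poincar\'e metric of $(\Sigma\setminus\mu,j_k)$, and $h$ that of $(X,j)$. All ends of $(X,h)$ are cusps. For small $\rho>0$, let $X_\rho$ be the compact surface obtained by cutting off each cusp along the horocycle of length $\rho$. The closure of $\Sigma\setminus X_\rho$ consists of a disk around each point of $\mu$ and an annulus around each circle of $\Gamma$.

\begin{lemma}\label{lem:metrics}
$h_k\to h$ in $C^\infty_{loc}(X)$.
\end{lemma}

\begin{proof}
Since $j_k=j$ near $\partial\Sigma$, the doubles of the $j_k$ are complex structures on a single smooth surface, and they converge smoothly away from the double of $\Gamma$. So we may assume that $\Sigma$ is closed.

Let $\pi$ be the universal covering of a component of $(X,j)$ by the unit disk, and let $0<R<R'<1$. On $\{|z|\le R'\}$ choose $\pi^*j_k$-holomorphic coordinates $z_k\to z$. For large $k$, the map $\pi\circ z_k^{-1}$ is a holomorphic immersion of $\{|z|<R\}$ into $(\Sigma\setminus\mu,j_k)$. It pulls $h_k$ back to a metric $e^{2\eta_k}|dz|^2$ with
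\[
\Delta\eta_k=e^{2\eta_k},\qquad e^{\eta_k}\le\frac{2R}{R^2-|z|^2},
\]
where the inequality is the Schwarz--Pick lemma. Locally, $\eta_k$ is thus the sum of a potential bounded in $C^{1,\alpha}$ and a harmonic function bounded above. By Harnack's inequality and elliptic regularity, a subsequence of $\eta_k$ either converges in $C^\infty_{loc}$ or tends locally uniformly to $-\infty$.

Let $R\to1$, and recall that $\pi^*h=4(1-|z|^2)^{-2}|dz|^2$. We find that every subsequence has a further subsequence along which $h_k\to\lambda^2h$ locally uniformly on $X$, for a continuous function $\lambda:X\to[0,1]$. The convergence is smooth where $\lambda>0$. It therefore suffices to show that $\lambda\equiv1$, which we do by comparing areas.

In a complete oriented hyperbolic surface, the area of an embedded compact annulus is at most the length of its boundary. Indeed, the annulus lifts to a quotient of the upper half-plane by a cyclic, possibly trivial, group of real translations or of dilations. On this quotient $dx/y$ is a primitive of the area form with norm one, and Stokes' theorem gives the claim. The same bound holds for a punctured disk around a cusp, by exhausting it with annuli whose inner boundaries are short horocycles.

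If $X$ has $n$ cusps, the $h_k$-area of the complement of $X_\rho$ is therefore at most $\Length_{h_k}(\partial X_\rho)\le n\rho+o(1)$ as $k\to\infty$. By the Gauss--Bonnet theorem,
\[
\Area_{h_k}(\Sigma\setminus\mu)=-2\pi\chi(\Sigma\setminus\mu)=-2\pi\chi(X)=\Area_h(X).
\]
Hence $\int_{X_\rho}\lambda^2\,dA_h\ge\Area_h(X)-n\rho$. Letting $\rho\to0$ gives $\lambda\equiv1$.
\end{proof}

Let $\mathcal N_\rho$ be the union of the closed annuli around $\Gamma$ cut out by the horocycles of length $\rho$. These sets shrink to $\Gamma$ as $\rho\to0$. The boundary of $\mathcal N_\rho$ is strictly convex for $h$. By Lemma \ref{lem:metrics}, it is also strictly convex for $h_k$ once $k$ is large. Choose $\rho_k\to0$ so slowly that $\mathcal N_{\rho_k}$ has strictly $h_k$-convex boundary for all large $k$. In each annulus of $\mathcal N_{\rho_k}$, an $h_k$-shortest non-contractible loop is then a simple closed geodesic in the interior. It divides that annulus into two annuli.

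Fix any decoration $r$. The complement of the special circles in $S^{D,r}$ is $S\setminus D=\Sigma\setminus\Gamma$. Define $\phi_k:S^{D,r}\to\Sigma$ to be the identity outside $\mathcal N_{\rho_k}$. What remains of each surface is one annulus for each node. Extend $\phi_k$ over these annuli as a diffeomorphism that takes the special circles to the geodesics just found. This gives (G2).

On any compact set missing the special circles, $\phi_k$ is eventually the identity. So Lemma \ref{lem:metrics} gives (G3), and (C3) gives the smooth convergence in (G4). For the uniform convergence, let $\epsilon_k$ be the largest diameter of the image under $u\circ\sigma$ of a component of $\mathcal N_{\rho_k}$. Since $u\circ\sigma$ is continuous, and constant on each circle of $\Gamma$, we have $\epsilon_k\to0$. By (C2),
\[
\sup_{S^{D,r}}\dist_g(u_k\circ\phi_k,u)\le\sup_\Sigma\dist_g(u_k,u\circ\sigma)+\epsilon_k\to0 .
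\]

The limit is immersed near its boundary, so its constant components are closed, and (G1) follows from (C4). Finally, Lemma \ref{lem:metrics} holds up to $\partial\Sigma$. So the $h_k$-lengths of the boundary circles converge to their $h$-lengths, which are positive and finite. The convergence is thus regular at the boundary. \qed

\end{document}
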